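\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\appr}{\rightsquigarrow}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
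\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spectra and factors of limits of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let invariant measures $\mu_n$ converge to $\mu$ in the metric $\bar\rho$, as happens when their generic points converge in the Besicovitch pseudometric. Babel, Can, Kwietniak and Oprocha proved that, for ergodic measures, every eigenvalue of $\mu$ is an eigenvalue of all but finitely many $\mu_n$. We remove ergodicity and extend this to the whole spectral multiplicity function. We show that $\mu$ is an inverse limit of factors of countable self-joinings of individual measures $\mu_n$, and that finite self-joinings do not suffice. For ergodic measures, every nilsystem factor of $\mu$ is a factor of all but finitely many $\mu_n$, and no self-joinings are needed if $\mu$ is distal of height at most two. The last statement fails at height three. In particular, a class closed under factors and inverse limits need not be $\bar\rho$-closed, and the factors of an ergodic system need not form a $\bar d$-closed set.
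\end{abstract}

\maketitle

\section{Introduction}

Fix a homeomorphism $T$ of a compact metric space $(X,\rho)$, and let $\MT(X)$ be the set of its invariant probability measures. Orbits and invariant measures can be compared by means of
\[
D_B(x,y)=\limsup_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\rho(T^jx,T^jy)
\quad\text{and}\quad
\bar\rho(\mu,\nu)=\inf_{\lambda}\int\rho\dd\lambda,
\]
where $\lambda$ runs over the joinings of $\mu$ and $\nu$. The Besicovitch pseudometric $D_B$ between generic points dominates $\bar\rho$ between their measures, and on a full shift $\bar\rho$ is uniformly equivalent to Ornstein's metric $\bar d$. Our question is this: if $\bar\rho(\mu_n,\mu)\to0$, how much of $\mu$ is already present in the measures $\mu_n$?

Babel, Can, Kwietniak and Oprocha \cite[Theorem 8.6]{BCKO} proved that for ergodic $\mu_n$ the groups of eigenvalues satisfy
\begin{equation}\label{eq:BCKO}
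\Spec(\mu)\subseteq\bigcup_{N\ge1}\bigcap_{n\ge N}\Spec(\mu_n),
\end{equation}
and that ergodicity, discrete spectrum, total ergodicity, weak mixing, mixing, property $K$ and zero entropy pass to the limit. Babel and {\L}\k{a}cka \cite{BL}, extending a symbolic result from \cite{BKLR}, showed that $\mu$ is a factor of a joining of all the $\mu_n$. Hence every \emph{characteristic class}, that is, a class closed under factors and countable joinings \cite{KKLR}, is closed; see \cite{BLM} for amenable groups. Closedness results for $\bar d$ can be found in \cite{Ornstein,Shields,Weiss}.

An eigenvalue is both a piece of the Koopman operator and a factor of the system. Accordingly, we strengthen \eqref{eq:BCKO} in two directions.

First, we prove that the spectral multiplicity function is lower semicontinuous in measure, with respect to every finite measure on the circle and without assuming ergodicity (Theorem \ref{thm:mult}). The inclusion \eqref{eq:BCKO} is the case of a Dirac measure and multiplicity one.

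Second, we study factors. All the properties listed above are preserved by factors and inverse limits, so one would like to prove the following.
\begin{itemize}
\item[$(\star)$] \emph{There are a subsequence $(n_j)$ and factors $\cY_1\subseteq\cY_2\subseteq\cdots$ generating $\mu$ such that $\cY_j$ is isomorphic to a factor of $\mu_{n_l}$ for every $l\ge j$.}
\end{itemize}
This would imply that a class of systems is closed exactly when it is closed under factors and inverse limits. We obtain the following answers.
\begin{itemize}
\item Statement $(\star)$ holds for all invariant measures if $\mu_{n_l}$ is replaced by a countable self-joining of $\mu_{n_l}$ (Theorem \ref{thm:selfjoin}). Finite self-joinings are not enough, even for mixing measures (Theorem \ref{thm:infinite}).
\item For ergodic $\mu_n$, every nilsystem factor of $\mu$ is a factor of all but finitely many $\mu_n$. We characterise the systems that persist in this way inside the approximating joinings (Theorem \ref{thm:stable} and Corollary \ref{cor:nil}).
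\item For ergodic $\mu_n$, statement $(\star)$ holds whenever $\mu$ is distal of height at most two (Theorem \ref{thm:two}). Height one is the case covered by \eqref{eq:BCKO}.
\item At height three $(\star)$ is false, even if the $\mu_n$ are all isomorphic, and so is the proposed description of closed classes (Theorem \ref{thm:three}).
\end{itemize}
The results are collected in Theorem \ref{thm:summary}. We do not obtain an intrinsic description of all closed classes: closure under factors and inverse limits is necessary and not sufficient, and it becomes sufficient once twofold self-joinings are added.

We use the lifting lemma of Lema\'nczyk, Parreau and Thouvenot \cite{LPT}, the structure theory of Furstenberg and Zimmer \cite{Furstenberg,Zimmer76}, and the joining methods of Veech \cite{Veech} and of del Junco and Rudolph \cite{dJR}. The work closest to Section \ref{sec:stable} is that of Van Den Eeckhaut and Jamneshan \cite{VJ}. They proved that ergodic self-joinings of a nilsystem near the diagonal are graphs, and used this to study factors of pro-nilsystems. That property is one of the two conditions in our characterisation.

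\section{Preliminaries}

A \emph{system} is an invertible measure-preserving transformation of a standard probability space. We denote systems by bold letters, and usually write $T$ for the transformation. Factors are identified with invariant $\sigma$-algebras, and null sets are ignored. We put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. An isomorphism-invariant class of systems is \emph{closed} if, for every $(X,T)$, the measures in $\MT(X)$ belonging to it form a $\bar\rho$-closed set.

A joining $\lambda$ of $\bX$ and $\bY$ defines the \emph{Markov intertwiner} $\Phi_\lambda\colon L^2(\bY)\to L^2(\bX)$, $\Phi_\lambda f=\E_\lambda(f\mid\bX)$. Compositions, adjoints and weak limits of Markov intertwiners again come from joinings \cite[Chapter 6]{Glasner}. Let $P_\lambda=\Phi_\lambda^*\Phi_\lambda$. Since $0\le P_\lambda\le I$, we have
\begin{equation}\label{eq:P}
\|f-P_\lambda f\|^2\le\|f\|^2-\|\Phi_\lambda f\|^2=\|f-\Phi_\lambda f\|^2_{L^2(\lambda)}.
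\end{equation}
Fix an orthonormal basis $(f_i)$ of $L^2(\bY)$ and set
\[
\eta(\lambda)=\sum_i2^{-i}\|f_i-\Phi_\lambda f_i\|^2_{L^2(\lambda)}.
\]

\begin{defn}
We say that $(\bX_n)$ \emph{approximates} $\bY$, and write $\bX_n\appr\bY$, if there are joinings $\lambda_n$ of $\bX_n$ and $\bY$ with $\eta(\lambda_n)\to0$. Equivalently, the right-hand side of \eqref{eq:P} tends to $0$ along $(\lambda_n)$ for every $f\in L^2(\bY)$. We then abbreviate $\Phi_{\lambda_n}$ and $P_{\lambda_n}$ to $\Phi_n$ and $P_n$.
\end{defn}

A sequence approximating $\bY$ also approximates every factor of $\bY$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\bar\rho(\mu_n,\mu)\to0$, then $(X,T,\mu_n)\appr(X,T,\mu)$.
\item If $\bX_n\appr\bY$, then there are shift-invariant measures $\mu_n\cong\bX_n$ and $\mu\cong\bY$ on $([0,1]^2)^\Z$ with $\bar\rho(\mu_n,\mu)\to0$.
\item If $\bX_n\appr\bY$, then every finite-valued factor process of $\bY$ is a $\bar d$-limit of factor processes of the $\bX_n$.
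\item If $\bX_n\appr\bY$ and all these systems are ergodic, then the $\lambda_n$ can be chosen ergodic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose joinings with $\int\rho\dd\lambda_n\to0$. For continuous $f$ we have $\int|f(x)-f(y)|^2\dd\lambda_n\to0$. Conditional expectation is the best approximation in $L^2$, and continuous functions are dense in $L^2(\mu)$.

(2) Take Borel injections $f\colon Y\to[0,1]$ and $\iota_n\colon X_n\to[0,1]$. Let $\mu$ be the law of $(f(T^ky),0)_{k\in\Z}$ and $\mu_n$ the law of $(\Phi_nf(T^kx),\iota_n(T^kx)/n)_{k\in\Z}$. For the metric $\sum_k2^{-|k|}|a_k-b_k|$, the joining $\lambda_n$ gives $\bar\rho(\mu_n,\mu)\le3(\|f-\Phi_nf\|_{L^1(\lambda_n)}+1/n)$.

(3) Given a finite partition $(A_i)$ of $Y$, label $x\in X_n$ by the first $i$ maximising $\Phi_n1_{A_i}(x)$. The labels of $x$ and $y$ differ with $\lambda_n$-probability tending to $0$.

(4) Keep the functions $\Phi_nf_i$ fixed. Almost every ergodic component of $\lambda_n$ is a joining, and for one of these the integral of $\sum_i2^{-i}|f_i(y)-\Phi_nf_i(x)|^2$ is at most $\eta(\lambda_n)$.
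\end{proof}

\begin{rem}\label{rem:necessary}
Suppose that $\cY_1\subseteq\cY_2\subseteq\cdots$ generate $\bY$ and that $\cY_j$ is a factor of $\bX_j$. The relatively independent joinings over $\cY_j$ show that $\bX_j\appr\bY$. By Lemma \ref{lem:basic}(2), every closed class is therefore closed under factors and inverse limits.
\end{rem}

\section{Spectral multiplicity of limit measures}

Let $\sigma$ be a finite Borel measure on $\bS^1$. The functions in $L^2(\bX)$ whose spectral measures are absolutely continuous with respect to $\sigma$ form a direct integral $\int^\oplus H_\xi\dd\sigma(\xi)$, on which the Koopman operator $U_\bX$ is multiplication by $\xi$. We write $M^\sigma_\bX(\xi)=\dim H_\xi\in\{0,1,\ldots,\infty\}$. If $\sigma$ is the maximal spectral type, this is the usual multiplicity function. If $\sigma=\delta_\xi$, it is the dimension of $\ker(U_\bX-\xi)$.

\begin{thm}\label{thm:mult}
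Let $\bX_n\appr\bY$. For every finite Borel measure $\sigma$ on $\bS^1$ and every $k\in\N$,
\begin{equation}\label{eq:mult}
\lim_{n\to\infty}\sigma\{\xi: M^\sigma_\bY(\xi)\ge k>M^\sigma_{\bX_n}(\xi)\}=0.
\end{equation}
Furthermore, there are a subsequence $(n_j)$ and reducing subspaces $H_1\subseteq H_2\subseteq\cdots$ with dense union in $L^2(\bY)$ such that $U_\bY|_{H_j}$ is unitarily equivalent to a restriction of $U_{\bX_{n_l}}$ for every $l\ge j$. The same holds on the orthogonal complements of the constants.
\end{thm}
\begin{proof}
Write $M=M_\bY^\sigma$, $M_n=M_{\bX_n}^\sigma$ and $A=\{M\ge k\}$. The contraction $\Phi_n$ intertwines the Koopman operators. So it maps the direct integral for $\bY$ into that for $\bX_n$, and acts there by a measurable field of contractions $\Phi_n(\xi)$. Choose $h_1,\ldots,h_k$ in the first direct integral which are orthonormal in each fibre over $A$ and vanish outside $A$.

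If $\xi\in A$ and $M_n(\xi)<k$, then $\Phi_n(\xi)$ is a contraction of rank at most $k-1$, whence $\sum_i\|\Phi_n(\xi)h_i(\xi)\|^2\le k-1$. At the other points of $A$ this sum is at most $k$. Integrating, we get
\[
\sigma(A\cap\{M_n<k\})\le\sum_{i=1}^k\big(\|h_i\|^2-\|\Phi_nh_i\|^2\big)\longrightarrow0.
\]

Now let $\sigma$ be the maximal spectral type of $\bY$, so that $L^2(\bY)=\bigoplus_{i\ge1}L^2(\{M\ge i\},\sigma)$. By \eqref{eq:mult} there is an increasing sequence $(n_l)$ such that $B_l=\{\min(M,l)>M_{n_l}\}$ has measure less than $2^{-l}$. Put $C_j=\bigcup_{l\ge j}B_l$ and
\[
H_j=\bigoplus_{i\le j}L^2(\{M\ge i\}\setminus C_j,\sigma).
\]
These subspaces increase and have dense union. The multiplicity function of $H_j$ is $\min(M,j)1_{\bS^1\setminus C_j}$, which is at most $M_{n_l}$ for $l\ge j$. The last assertion has the same proof, because $\Phi_n$ preserves integrals.
\end{proof}

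\begin{cor}\label{cor:spectral}
If $\bX_n\appr\bY$, then $\dim\ker(U_\bY-\xi)\le\liminf_n\dim\ker(U_{\bX_n}-\xi)$ for every $\xi\in\bS^1$. In particular, if the $\bX_n$ are ergodic, so is $\bY$. Every property of unitary operators that passes to reducing subspaces and to closures of increasing unions of such subspaces defines a closed class of systems.
\end{cor}

\begin{rem}\label{rem:gauss}
Convergence in measure in \eqref{eq:mult} cannot be improved to convergence almost everywhere. Take a continuous symmetric measure $\sigma$ with mutually singular convolution powers, and let $\bY$ be its Gaussian system \cite[Chapter 14]{CFS}. Take symmetric sets $A_n$ with $\sigma(A_n)\to0$ which cover every point infinitely often. The Gaussian factors $\bX_n$ corresponding to $\sigma|_{\bS^1\setminus A_n}$ approximate $\bY$. However, $M^\sigma_\bY=1$ and $M^\sigma_{\bX_n}=1_{\bS^1\setminus A_n}$, so $\liminf_nM^\sigma_{\bX_n}=0$.
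\end{rem}

\section{Factors of limit measures and self-joinings}

Let $\mathscr F(\bX)$ be the class of factors of countable self-joinings of $\bX$. It is a characteristic class. For any characteristic class $\mathscr F$, separability shows that every system $\bY$ has a largest factor $\bY_{\mathscr F}$ in $\mathscr F$. The next lemma goes back to \cite{LPT}; see also \cite{KKLR,ADKL}.

\begin{lem}\label{lem:lift}
Every Markov intertwiner $\Psi\colon L^2(\bV)\to L^2(\bY)$ maps $L^2(\bV_{\mathscr F})$ into $L^2(\bY_{\mathscr F})$.
\end{lem}
\begin{proof}
We may assume that $\bV\in\mathscr F$. Join $\bY$ with copies $v_1,v_2,\ldots$ of $\bV$ which are conditionally independent given $y$, each joined to $y$ according to $\Psi$. Then $\Psi f(y)=\lim_N\frac1N\sum_{i\le N}f(v_i)$ in $L^2$. Thus $\Psi f$ is measurable with respect to a common factor of $\bY$ and a self-joining of $\bV$.
\end{proof}

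\begin{thm}\label{thm:selfjoin}
If $\bX_n\appr\bY$, then there are a subsequence $(n_j)$ and factors $\cY_1\subseteq\cY_2\subseteq\cdots$ generating $\bY$ such that $\cY_j\in\mathscr F(\bX_{n_l})$ for every $l\ge j$.
\end{thm}
\begin{proof}
Let $\cA_n=\bY_{\mathscr F(\bX_n)}$ and $E_n=\E(\,\cdot\mid\cA_n)$. Lemma \ref{lem:lift} applied to $\Phi_n^*$ gives $P_nf\in L^2(\cA_n)$. Hence $\|f-E_nf\|\le\|f-P_nf\|\to0$ for every $f$.

Each $E_m$ is itself a Markov intertwiner, so it preserves $L^2(\cA_n)$ by the same lemma. Being self-adjoint, it commutes with $E_n$. Choose $(n_l)$ with $\|f_i-E_{n_l}f_i\|<2^{-l}$ for $i\le l$, and put $\cY_j=\bigcap_{l\ge j}\cA_{n_l}$. Since the projections commute, $\E(\,\cdot\mid\cY_j)$ is the strong limit of $E_{n_m}\cdots E_{n_j}$ as $m\to\infty$. Therefore $\|f_i-\E(f_i\mid\cY_j)\|\le2^{1-j}$ for $i\le j$, and the $\cY_j$ generate $\bY$.
\end{proof}

\begin{cor}\label{cor:selfjoin}
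A class that is closed under factors, inverse limits and twofold self-joinings is closed.
\end{cor}
\begin{proof}
By Theorem \ref{thm:selfjoin} it is enough to show that the class contains $\mathscr F(\bX)$ whenever it contains $\bX$. Consider a $k$-fold self-joining of $\bX$, and let $\bV$ be formed by its first $k-1$ coordinates. The last coordinate is isomorphic to a factor of $\bV$. So the whole joining is a factor of a twofold self-joining of $\bV$, and it lies in the class by induction. Countable self-joinings are inverse limits of finite ones.
\end{proof}

Unlike the result of \cite{BL}, this corollary does not involve joinings of different members of the class.

\section{A characterisation of stable factors}\label{sec:stable}

\begin{defn}
An ergodic system $\bY$ is \emph{stable} if there is $\eps>0$ with the following property: whenever $\lambda$ is an ergodic joining of a system $\bX$ with $\bY$ and $\eta(\lambda)<\eps$, we have $\bY\subseteq\bX$ modulo $\lambda$.
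\end{defn}

The definition does not depend on the basis $(f_i)$. By Lemma \ref{lem:basic}(4), if ergodic systems $\bX_n$ approximate a stable system $\bY$, then $\bY$ is a factor of all but finitely many of them.

For a self-joining $\kappa$ of $\bY$ put $\Delta(\kappa)=\sum_i2^{-i}\int|f_i(y)-f_i(y')|^2\dd\kappa$. For an automorphism $R$ of $\bY$, let $\Delta(R)$ be the value of $\Delta$ on its graph joining.

\begin{thm}\label{thm:stable}
An ergodic system $\bY$ is stable if and only if there is $\eps>0$ such that:
\begin{enumerate}
\item every ergodic self-joining $\kappa$ with $\Delta(\kappa)<\eps$ is the graph of an automorphism;
\item no nontrivial group of automorphisms is contained in $\{R:\Delta(R)<\eps\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\bY$ be stable with constant $2\eps$. If $\kappa$ is ergodic and $\Delta(\kappa)<\eps$, then $\eta<\eps$ both for $\kappa$ and for its flip. So each coordinate determines the other, which gives (1). Let $L\subseteq\{\Delta<\eps\}$ be a group, and let $\bX$ be the factor of $L$-invariant sets. The projection of the vector $(2^{-i/2}f_i)_i$ onto the $L$-fixed vectors lies in the closed convex hull of its $L$-orbit. Hence the graph joining of $\bX$ with $\bY$ has $\eta\le\eps$. By stability $\bX=\bY$, so $L$ is trivial.

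Conversely, assume (1) and (2), and let $\lambda$ be ergodic with $\eta(\lambda)<\eps/4$. Let $L$ be the group of automorphisms $R$ with $(\mathrm{id}\times R)_*\lambda=\lambda$. For $R\in L$ we have $\|f\circ R-f\|\le2\|f-\Phi_\lambda f\|_{L^2(\lambda)}$, so $\Delta(R)\le4\eta(\lambda)<\eps$. Thus $L$ is trivial.

Write $\lambda_x$ for the conditional law of $y$ given $x$, and let $\theta$ be the law of $(x,y,y')$, where $y,y'$ are conditionally independent with law $\lambda_x$. The $(y,y')$-marginal of $\theta$ has $\Delta=2\eta(\lambda)<\eps/2$. By Markov's inequality and (1), on a set of ergodic components of $\theta$ of measure greater than $1/2$ we have $y'=Ry$, with $R$ depending on the component. In almost every component both $(x,y)$ and $(x,y')$ have law $\lambda$, because $\lambda$ is ergodic. Hence $R\in L$, and so $\theta\{y=y'\}>1/2$.

The function $(x,y)\mapsto\lambda_x(\{y\})$ is invariant, so it is $\lambda$-almost everywhere equal to its integral $\theta\{y=y'\}$. A probability measure carried by atoms of mass greater than $1/2$ is a Dirac measure. Thus $y$ is a function of $x$.
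\end{proof}

\begin{lem}\label{lem:Lie}
An ergodic extension of a stable system by a compact Lie group is stable.
\end{lem}
\begin{proof}
Let $\bY$ act on $B\times K$ by $(b,k)\mapsto(Tb,\phi(b)k)$, where the base is stable and $K\subseteq U(d)$. Let $\lambda_n$ be ergodic joinings of $\bX_n$ with $\bY$ such that $\eta(\lambda_n)\to0$. For large $n$ the coordinate $b$ is $\bX_n$-measurable. Put $F(b,k)=k$ and $F_n=\Phi_nF$, entry by entry. Then $F\circ T=\phi F$ and $F_n\circ T=\phi F_n$. So $F^*F_n$ is invariant, and hence equals a constant matrix $C_n$. In the Hilbert--Schmidt norm, $\|C_n-I\|=\|F_n-F\|_{L^2(\lambda_n)}\to0$. For large $n$, therefore, $F=F_nC_n^{-1}$ is $\bX_n$-measurable.
\end{proof}

An ergodic nilsystem is obtained from a point by finitely many extensions by compact abelian Lie groups, taken along the lower central series \cite{HK}. This gives the following.

\begin{cor}\label{cor:nil}
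Every ergodic finite tower of extensions of a point by compact Lie groups is stable. In particular, ergodic nilsystems are stable.
\end{cor}

Together with Theorem \ref{thm:stable}, this extends the local rigidity theorem of \cite{VJ} to all such towers.

\section{Distal systems of height two}

Let $\cB$ be a factor of an ergodic system $\bY$. A \emph{$\cB$-eigenfunction} is a measurable $F\colon Y\to\C^d$ with $F\circ T=\phi F$ for some $\cB$-measurable $\phi\colon Y\to U(d)$. Its norm is constant. Let $\cK(\cB)$ be the factor generated by all $\cB$-eigenfunctions, that is, the maximal isometric extension of $\cB$. The system has \emph{height at most $r$} if it is reached from the trivial factor by $r$ applications of $\cK$. We need three classical facts \cite{Furstenberg,Zimmer76}, \cite[Chapters 3 and 9]{Glasner}.
\begin{itemize}
\item[(F1)] The coordinates of $\cB$-eigenfunctions span a dense subspace of $L^2(\cK(\cB))$.
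\item[(F2)] Every invariant function on the relative product $\bY\times_\cB\bY$ is measurable with respect to $\cK(\cB)\otimes\cK(\cB)$.
\item[(F3)] Every $U(d)$-valued cocycle over an ergodic system $B$ is cohomologous to a cocycle $\phi$ with values in a closed subgroup $K$ such that $B\times_\phi K$ is ergodic. Then, for each closed $H\subseteq K$, the skew product $B\times_\phi K/H$ has only one invariant measure projecting to the given measure on $B$.
\end{itemize}

The next proof uses a tubular neighbourhood of an orbit, as in the theorem of Montgomery and Zippin on neighbouring subgroups \cite{MZ}.

\begin{lem}\label{lem:retract}
Let $\lambda_n$ be ergodic joinings of $\bX_n$ and $\bY$ with $\eta(\lambda_n)\to0$. Suppose that $\cB\subseteq\bX_n$ modulo $\lambda_n$ for all large $n$. If $F$ is a $\cB$-eigenfunction, then $\cB\vee\sigma(F)$ is isomorphic to a factor of $\bX_n$ for all large $n$.
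\end{lem}
\begin{proof}
Multiplying $F$ by a $\cB$-measurable unitary matrix, we may assume that $\phi$ and $K$ are as in (F3). By ergodicity, $F$ takes values in a single orbit $Kv$. The function $F_n=\Phi_nF$ satisfies $F_n\circ T=\phi F_n$. Hence $\dist(F_n,Kv)$ is invariant, and so constant. This constant is at most $\|F_n-F\|_{L^2(\lambda_n)}$, which tends to $0$.

The nearest-point map $r$ onto the compact submanifold $Kv$ is well defined near $Kv$ and commutes with $K$. So, for large $n$, both $(b,F)$ and $(b,r\circ F_n)$ are equivariant maps to $B\times_\phi Kv$, where $b$ is the factor map of $\cB$. They have the same law by (F3), and the second is $\bX_n$-measurable.
\end{proof}

Lemma \ref{lem:retract} does not settle height two by itself, since the whole Kronecker factor of $\bY$ need not be a factor of any $\bX_n$. We have to show that the cocycles descend to suitable smaller rotations.

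\begin{thm}\label{thm:two}
Let $\bX_n\appr\bY$, where the $\bX_n$ are ergodic and $\bY$ has height at most two. Then there are a subsequence $(n_j)$ and factors $\cY_1\subseteq\cY_2\subseteq\cdots$ generating $\bY$ such that $\cY_j$ is isomorphic to a factor of $\bX_{n_l}$ for every $l\ge j$.
\end{thm}
\begin{proof}
Take the $\lambda_n$ ergodic. Passing to a subsequence, assume that $\|f_i-P_nf_i\|<2^{-n}$ for $i\le n$. Let $\cZ$ be the Kronecker factor of $\bY$. Let $\cZ_n\subseteq\cZ$ be generated by the eigenfunctions whose eigenvalues also occur in $\bX_n$. These eigenfunctions are $\bX_n$-measurable, as $\lambda_n$ is ergodic, and $\Phi_n$ annihilates all other eigenfunctions. Thus $\cZ_n\subseteq\bX_n$, and $P_n$ acts on $L^2(\cZ)$ as $\E(\,\cdot\mid\cZ_n)$.

Put $\cB_j=\bigcap_{n\ge j}\cZ_n$, and let $Q_j$ be a weak cluster point of $P_m\cdots P_j$ as $m\to\infty$. This Markov intertwiner acts on $L^2(\cZ)$ as $\E(\,\cdot\mid\cB_j)$, and $\|Q_jf_i-f_i\|\le2^{1-j}$ for $i\le j$. We claim that
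\begin{equation}\label{eq:claim}
Q_jL^2(\bY)\subseteq L^2(\cK(\cB_j)).
\end{equation}

Write $\cB=\cB_j$. Let $\kappa$ be the self-joining with $Q_jf=\E_\kappa(f(y)\mid y')$, and let $z$ be the image of $y$ in the Kronecker factor. The action of $Q_j$ on $L^2(\cZ)$ shows that $(z,y')$ has the law of the relative product $\cZ\times_\cB\bY$. Take a $\cZ$-eigenfunction $F$, with cocycle $\phi$, and $g\perp L^2(\cK(\cB))$. Put
\[
F'(z,y')=\E_\kappa(F(y)\mid z,y'),\qquad v(z)=\E_\kappa\big(F'(z,y')\overline{g(y')}\mid z\big).
\]
Then $F'$ is bounded and $F'\circ T=\phi(z)F'$. Integrating over $\cZ\times_\cB\bY\times_\cB\bY$, we have
\[
\|v\|^2=\int\langle F'(z,y'),F'(z,y'')\rangle\,\overline{g(y')}\,g(y'').
\]
The inner product is an invariant function, and so is its conditional expectation given $(y',y'')$. By (F2), the latter is $\cK(\cB)\otimes\cK(\cB)$-measurable. Since $\E(g\mid\cK(\cB))=0$, the integral vanishes. Thus $v=0$, and every coordinate of $Q_jF$ is orthogonal to $g$. As $\bY=\cK(\cZ)$, fact (F1) yields \eqref{eq:claim}.

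It follows that the increasing factors $\cK(\cB_j)$ generate $\bY$. For each $i$ choose $\cB_i$-eigenfunctions $F_{i,1},F_{i,2},\ldots$ generating $\cK(\cB_i)$, and put
\[
\cY_j=\cB_j\vee\sigma(F_{i,k}:i,k\le j).
\]
These factors increase and generate $\bY$. The functions $F_{i,k}$ with $i,k\le j$ together form one $\cB_j$-eigenfunction, and $\cB_j\subseteq\bX_n$ for $n\ge j$. By Lemma \ref{lem:retract}, $\cY_j$ is isomorphic to a factor of $\bX_n$ for all large $n$. A further passage to a subsequence finishes the proof.
\end{proof}

\section{On limits that cannot be built from factors}

Both of our examples use the classical device of summing coboundaries. For $g\colon W\to\T$ write $\partial g=g\circ T-g$. A function $\psi\colon W\to\T$ is a \emph{coboundary} if $e(\psi)=(F\circ T)/F$ for some measurable $F$ of modulus one.

\begin{lem}\label{lem:cob}
Let $\bW$ be ergodic with measure $m$. One can prescribe numbers $0<\eps_j\le2^{-j}$, with $\eps_j$ depending only on $g_1,\ldots,g_{j-1}$, so that the following holds for all measurable $g_j\colon W\to\T$ with $m\{\partial g_j\ne0\}<\eps_j$. If $(k_j)$ is a bounded sequence of integers and the almost everywhere finite sum $\sum_jk_j\partial g_j$ is a coboundary, then $|\int e(k_jg_j)\dd m|\to1$.
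\end{lem}
\begin{proof}
Let $(p_i)$ be dense in $L^2(\bW)$, and let $A_N$ be the ergodic average of length $N$. Put $\eps_1=1/2$ and $N_0=1$. Given $g_1,\ldots,g_j$, choose $N_j\ge N_{j-1}$ such that $\|A_{N_j}h-\int h\|_2<1/j$ for the finitely many functions $h=p_i\,e(-\sum_{l\le j}k_lg_l)$ with $i\le j$ and $|k_l|\le j$. Put $\eps_{j+1}=2^{-j-1}/N_j$.

Suppose that $e(\sum k_j\partial g_j)=(F\circ T)/F$, and let $F_j=F\,e(-\sum_{l\le j}k_lg_l)$. Then $F_j\circ T=F_j$ outside a set of measure $2^{-j}/N_j$. So $A_{N_j}F_j=F_j$ outside a set of measure $2^{-j}$. On the other hand, for each $i$ and all large $j$,
\[
\textstyle\|A_{N_j}F_j-\int F_j\|_2\le2\|F-p_i\|_2+1/j.
\]
Hence $\|F_j-\int F_j\|_2\to0$. It remains to note that $e(k_jg_j)=F_{j-1}\overline{F_j}$.
\end{proof}

\subsection{Distal systems of height three}

Let $\alpha=(\sqrt5-1)/2$, and fix $0<c_0<1$ with $\|k\alpha\|\ge c_0/k$ for all $k\ge1$, where $\|\cdot\|$ is the distance to $\Z$. Fix an irrational $\theta$ and put $\beta(z)=\theta\{z\}$, where $\{z\}$ is the fractional part. Let $\bW$ be $\T^2$ with Lebesgue measure and the map
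\[
T(z,t)=(z+\alpha,\beta(z)-t).
\]
For even $n$ we have $T^n(z,t)=(z+n\alpha,t+\beta_n(z))$, where $\beta_n(z)=\sum_{k<n}(-1)^{k+1}\beta(z+k\alpha)$.

\begin{lem}\label{lem:W}
The square of $\bW$ is ergodic. A system with ergodic square has at most countably many factor maps onto $\bW$.
\end{lem}
\begin{proof}
Let $0<c\le c_0/4$ and choose an even $n$ with $c_0/(2c)\le n\le c_0/c$. We have $\{z+c\}-\{z\}=c-1_I(z)$ with $I=[1-c,1)$, and the intervals $I-k\alpha$, $0\le k<n$, are pairwise disjoint. Therefore $\beta_n(z+c)-\beta_n(z)=\pm\theta$ on their union, which has measure at least $c_0/2$. The same conclusion follows for $-c$ by translation.

Now let $k\ne0$ and $0<\|c\|\le c_0/4$. Let $v$ be a function of modulus one on an extension of the rotation, such that
\begin{equation}\label{eq:v}
v\circ T^n=e\big(k\beta_n(z+c)-k\beta_n(z)\big)\,v\quad\text{for all even }n.
\end{equation}
For the $n$ chosen above we obtain
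\begin{equation}\label{eq:gap}
2\|v-1\|_2\ge\|v\circ T^n-v\|_2\ge\sqrt{c_0/2}\,|e(k\theta)-1|>0.
\end{equation}

If $T^2$ were not ergodic, a Fourier expansion in $t$ would give a $T^2$-invariant function $h(z)e(kt)$ with $k\ne0$ and $|h|=1$. Then $v(z)=h(z)\overline{h(z+c)}$ satisfies \eqref{eq:v} and tends to $1$ in $L^2$ as $c\to0$. This contradicts \eqref{eq:gap}.

Let $(z,t)$ and $(z',t')$ be two factor maps onto $\bW$ from a system with ergodic square. Then $z'-z$ is a constant $c$, and $v=e(t'-t)$ satisfies \eqref{eq:v} with $k=1$. If the maps are sufficiently close in measure, \eqref{eq:gap} forces $c=0$. Then $(t'-t)\circ T=-(t'-t)$, so $t'-t$ is a constant in $\{0,1/2\}$, and it is $0$ by closeness. Thus the factor maps form a discrete subset of a separable metric space.
\end{proof}

By Rokhlin's lemma there are measurable $B_j\colon\T\to\T$ with $B_j(z+\alpha)=\beta(z)-B_j(z)$ outside a set of arbitrarily small measure: define $B_j$ recursively up the levels of a tall tower. Put $q_j=2^{j^2}$ and
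\[
g_j(z,t)=\cos2\pi q_j(t-B_j(z)).
\]
Since cosine is even, $\partial g_j=0$ outside the exceptional set. We choose the $B_j$ successively so that Lemma \ref{lem:cob} applies to $g_j$ modulo $1$. For $k\ne0$, the integral $\int e(kg_j)$ does not depend on $j$ and has modulus less than one. Hence, for bounded integers $k_j$,
\begin{equation}\label{eq:notcob}
\textstyle\sum_jk_j\partial g_j\text{ is a coboundary only if }k_j=0\text{ for all large }j.
\end{equation}
For $\omega\in\{\pm1\}^\N$ let $\psi_\omega=\sum_j\omega_j\partial g_j$. Let $\bX_\omega$ be $\T^3$ with Lebesgue measure and the map $T_\omega(w,u)=(Tw,u+\psi_\omega(w))$.

\begin{thm}\label{thm:three}
The systems $\bX_\omega$ are ergodic and have height at most three. Moreover:
\begin{enumerate}
\item for all $\omega,\omega'$, the constant sequence $\bX_{\omega'}$ approximates $\bX_\omega$;
\item for each $\omega'$, only countably many $\bX_\omega$ are factors of $\bX_{\omega'}$;
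\item the class of ergodic systems that do not have $\bX_\omega$ as a factor is closed under factors and inverse limits.
\end{enumerate}
Consequently, $(\star)$ fails at height three, and there is a class which is closed under factors and inverse limits but is not closed.
\end{thm}
\begin{proof}
Suppose that a function $h(w)e(ku)\ne0$ with $k\ne0$ is an eigenfunction with eigenvalue $\pm1$. Then $2k\psi_\omega$ is a coboundary, contrary to \eqref{eq:notcob}. Together with Lemma \ref{lem:W}, this shows that $T_\omega^2$ is ergodic. The functions $e(z)$, $(e(t),e(-t))$ and $e(u)$ show that the height is at most three.

(1) Suppose first that $\omega_j=\omega_j'$ for $j<n$. Put $J=\{j:\omega_j\ne\omega_j'\}$ and $b=\sum_{j\in J}1/(2q_j)$. Then
\[
q_jb\equiv\tfrac121_J(j)+r_j\pmod1,\qquad r_j=\sum_{i\in J,\ i>j}\frac{q_j}{2q_i},
\]
and $\sum_jr_j\le\sum_{i\ge n}q_{i-1}/q_i\le4^{1-n}$. Write $R_b(z,t)=(z,t+b)$. The $j$th term of
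\[
H_\pm=\sum_j(\omega_j'\,g_j\circ R_{\pm b}-\omega_j\,g_j)
\]
is bounded by $2\pi r_j$, so the series converges uniformly. Since $TR_b=R_{-b}T$, we have $H_\mp\circ T-H_\pm=\psi_{\omega'}\circ R_{\pm b}-\psi_\omega$. This means that the measure-preserving maps $\Theta_\pm(w,u)=(R_{\pm b}w,u+H_\pm(w))$ satisfy
\[
T_{\omega'}\Theta_\pm=\Theta_\mp T_\omega.
\]
The average of their two graph measures is thus a joining of $\bX_\omega$ and $\bX_{\omega'}$. Under this joining, the two points of $\T^3$ are at distance $O(2^{-n})$.

For arbitrary $\omega,\omega'$, let $\omega^{(n)}$ agree with $\omega$ for $j<n$ and with $\omega'$ for $j\ge n$. The joinings just constructed show, as in Lemma \ref{lem:basic}(1), that $\bX_{\omega^{(n)}}\appr\bX_\omega$. But $\psi_{\omega^{(n)}}-\psi_{\omega'}$ is a finite sum of coboundaries, so $\bX_{\omega^{(n)}}\cong\bX_{\omega'}$.

(2) A factor map $\bX_{\omega'}\to\bX_\omega$ yields a factor map $\pi\colon\bX_{\omega'}\to\bW$ and a function $F_\omega$ of modulus one with $F_\omega\circ T_{\omega'}=e(\psi_\omega\circ\pi)F_\omega$. By Lemma \ref{lem:W} there are only countably many $\pi$. Suppose that $\omega$ and $\omega''$ occur with the same $\pi$ and differ in infinitely many places. Regarded as a function on $W$, the conditional expectation $h=\E(F_\omega\overline{F_{\omega''}}\mid\pi)$ satisfies $h\circ T=e(\psi_\omega-\psi_{\omega''})h$. Its modulus is constant, so $h=0$ by \eqref{eq:notcob}. Thus $F_\omega\perp F_{\omega''}$, and the assertion follows from separability of $L^2$.

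(3) Closure under factors is clear. Let $\bX_\omega$ be a factor of an ergodic system $\bV$ generated by increasing factors $\bV_n$. The functions $e(z)$, $e(t)$, $e(u)$ lie, respectively, in the real subspaces of $L^2(\bV)$ defined by
\[
F\circ T=e(\alpha)F,\qquad F\circ T=e(\beta(z))\overline F,\qquad F\circ T=e(\psi_\omega(z,t))F.
\]
For $F,F'$ in the same subspace, $\re(F\overline{F'})$ is invariant and hence constant. So each subspace has real dimension at most two. The projections $\E(\,\cdot\mid\bV_n)$ preserve the first subspace and converge to the identity, so on it they equal the identity for large $n$. Then $z$ is $\bV_n$-measurable, and they preserve the second subspace. Repeating the argument twice, we find that $z,t,u$ are $\bV_n$-measurable for large $n$.

Finally, by (2) choose $\omega,\omega'$ such that $\bX_\omega$ is not a factor of $\bX_{\omega'}$. The class in (3) contains $\bX_{\omega'}$, and hence all inverse limits of its factors, but it does not contain $\bX_\omega$. Now apply (1) and Lemma \ref{lem:basic}(2).
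\end{proof}

\subsection{Finite self-joinings do not suffice}

The idea of the second example is to erase a small set of coordinates, chosen so that any few translates of it intersect. We use the following results.
\begin{itemize}
\item[(R1)] There is a mixing system $(Z,S)$ with minimal self-joinings of all orders \cite{Rudolph79}.
\item[(R2)] For every compact metrisable group $G$ there is a cocycle $\phi\colon Z\to G$ such that $T(z,\gamma)=(Sz,\phi(z)\gamma)$ is ergodic \cite{Zimmer77}.
\item[(R3)] If this extension is weakly mixing, then it is simple \cite{dJR}. Explicitly, the coordinates of an ergodic finite self-joining split into independent blocks, and coordinates in one block are related by maps $T^mR_s$, where $R_s(z,\gamma)=(z,\gamma s)$.
\item[(R4)] A weakly mixing compact group extension of a mixing system is mixing \cite{Rudolph85}.
\end{itemize}

\begin{thm}\label{thm:infinite}
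There are mixing systems $\bX_n\appr\bY$ and a proper factor $\mathcal W$ of $\bY$ with the following property. Every factor of $\bY$ that is isomorphic to a factor of a finite self-joining of some $\bX_n$ is contained in $\mathcal W$.
\end{thm}
\begin{proof}
\emph{The groups.} For a prime $q_j\ge5$, let $\Omega_j$ be the set of nonzero vectors in $\mathbb F_{q_j}^{j+1}$, and let $E_j$ consist of those lying in a fixed hyperplane. The group $\Gamma_j=SL_{j+1}(\mathbb F_{q_j})$ is transitive on $\Omega_j$, and any $j$ translates of $E_j$ have a common point. Regard $SU(2)$ as the unit quaternions, and put $G_j=SU(2)^{\Omega_j}\rtimes\Gamma_j$. For $p\in\Gamma_j$ and $v\in SU(2)^{\Omega_j}$, let $\chi_j(pv)$ and $\chi_j'(pv)$ be the indicators of
\[
\sum_{i\in\Omega_j}\re v_i>0\qquad\text{and}\qquad\sum_{i\in\Omega_j\setminus E_j}\re v_i>0.
\]
Then $\chi_j$ is right $\Gamma_j$-invariant, and $\chi_j'$ is right $SU(2)^{E_j}$-invariant. Since $|E_j|/|\Omega_j|<1/q_j$, the central limit theorem and Chebyshev's inequality let us choose $q_j$ so that $\chi_j\ne\chi_j'$ with Haar probability less than $2^{-j}$.

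Let $s_j\in SU(2)^{\Omega_j}$ have every coordinate equal to the quaternion $\mathbf i$. Quaternionic conjugation preserves $\re v_i$ and changes the sign of $\re(v_i\mathbf i)$. Therefore
\begin{equation}\label{eq:half}
\int(-1)^{\chi_j(\gamma)+\chi_j(\gamma s_j)}\dd\gamma=0.
\end{equation}
Put $G=\prod_jG_j$, $\Gamma=\prod_j\Gamma_j$ and $L_n=\prod_{j>n}SU(2)^{E_j}$. We regard $\chi_j,\chi_j'$ as functions on $G$.

\emph{The systems.} Let $\widetilde\bW$ be the extension of $Z$ by $G$ given by (R2), and write $ws$ for $R_sw$. An eigenfunction of $\widetilde\bW$ transforms under the maps $R_s$ by a character of $G$. Each $G_j$ is perfect, so this character is trivial, and the eigenfunction comes from $Z$. Thus $\widetilde\bW$ is weakly mixing.

By Rokhlin's lemma choose $B_j\colon Z\to G$ with $B_j(Sz)=\phi(z)B_j(z)$ outside a small set. Define $\Z/2$-valued functions
\[
g_j(z,\gamma)=\chi_j(B_j(z)^{-1}\gamma),\qquad g_j'(z,\gamma)=\chi_j'(B_j(z)^{-1}\gamma).
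\]
We have $\partial g_j=\partial g_j'=0$ outside the exceptional set. We make these sets so small that Lemma \ref{lem:cob} applies to $\frac12(g_j+g_j\circ R_{s_j})$. Let $\psi=\sum_j\partial g_j$ modulo $2$, and let $s^{(k)}\in G$ have coordinates $s_j$ for $j>k$ and $1$ for $j\le k$. By \eqref{eq:half} and Lemma \ref{lem:cob},
\begin{equation}\label{eq:erg}
\text{the $\Z/2$-extension of $\widetilde\bW$ by $\psi+\psi\circ R_{s^{(k)}}$ is ergodic for every $k$.}
\end{equation}

Let $\widetilde\bY$ be the $\Z/2$-extension $(w,u)\mapsto(Tw,u+\psi(w))$. If it were not weakly mixing, $\psi/2$ would differ from a constant by a coboundary, contradicting \eqref{eq:erg}. By (R4), $\widetilde\bY$ is mixing.

Let $\bY$ be the factor generated by $w\Gamma$ and $u$, and let $\mathcal W$ be generated by $w\Gamma$ alone. Put $h_n=\sum_{j>n}(g_j+g_j')$, an almost everywhere finite sum, and let $\bX_n$ be generated by $wL_n$ and $u+h_n(w)$. These $\sigma$-algebras are invariant, because $\psi$ is $\Gamma$-invariant and
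\[
\psi+\partial h_n=\sum_{j\le n}\partial g_j+\sum_{j>n}\partial g_j'
\]
is $L_n$-invariant. Since $L_n\downarrow\{1\}$ and $h_n\to0$ almost everywhere, $\bX_n$ approximates $\widetilde\bY$, and hence $\bY$.

\emph{Erased coordinates.} Let a factor $\cA$ of $\bY$ be isomorphic to a factor of a $k$-fold self-joining of $\bX_n$. Join the two systems over $\cA$, lift to copies of $\widetilde\bY$, and pass to an ergodic component. We obtain an ergodic self-joining $(w_l,u_l)_{l=0}^k$ of $\widetilde\bY$ in which every $\cA$-measurable function of $(w_0,u_0)$ is a function of
\[
\hat w=(w_lL_n)_{l\ge1}\quad\text{and}\quad\hat u=(u_l+h_n(w_l))_{l\ge1}.
\]

By (R3), the coordinates in the block of $w_0$ have the form $w_l=T^{m_l}(w_0\gamma_l)$. Put $j_0=\max(n,k)$ and let $j>j_0$. Since $k$ translates of $E_j$ intersect, some coordinate subgroup $K_j\cong SU(2)$ of $G_j$ lies in $\gamma_lL_n\gamma_l^{-1}$ for all $l\ge1$ in this block. For $s\in K_j$, replace $w_0$ by $w_0s$, and replace each other $w_l$ in its block by $w_l\gamma_l^{-1}s\gamma_l$. This preserves the law of $(w_0,\ldots,w_k)$ and fixes $\hat w$. So the law of $(\hat w,w_0)$ is invariant under $w_0\mapsto w_0s$.

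The law of $(\hat w,w_0,\hat u)$ is an ergodic lift of that law to a $(\Z/2)^k$-extension whose cocycle depends only on $\hat w$. There are finitely many such lifts, and $K_j$ permutes them. Every element of $SU(2)$ has roots of all orders, so each lift is fixed.

Write a bounded real $\cA$-measurable function as $a=a_0(w)+a_1(w)(-1)^u$. We have just shown that $a_0=\E(a\mid w)$ is $K_j$-invariant. It is also $\Gamma_j$-invariant, and these two groups generate $G_j$. Hence $a_0$ is invariant under $\prod_{j>j_0}G_j$, and in particular under $s=s^{(j_0)}$.

\emph{Conclusion.} Apply the last statement to $a$ and to $a\cdot(a\circ T^m)$ for $m\ge0$. With $\psi_m=\sum_{i<m}\psi\circ T^i$, it shows that
\[
b_m=a_1\cdot(a_1\circ T^m)\,(-1)^{\psi_m}
\]
is $R_s$-invariant. On the ergodic system \eqref{eq:erg} with $k=j_0$, consider $f(w,v)=a_1(w)a_1(ws)(-1)^v$. Then
\[
f\cdot(f\circ T^m)=b_m\cdot(b_m\circ R_s)=b_m^2\ge0\quad\text{for every }m\ge0.
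\]
The sets $\{f>0\}$ and $\{f<0\}$ have equal measure, and almost no orbit passes from one to the other. By ergodicity both are null. Taking $m=0$ gives $a_1^4=f^2=0$. Thus $\cA\subseteq\mathcal W$.
\end{proof}

\section{On sequences of measures and generic points}

Lemma \ref{lem:basic} translates the preceding results back to invariant measures.

\begin{thm}\label{thm:summary}
Let $\mu_n,\mu\in\MT(X)$ satisfy $\bar\rho(\mu_n,\mu)\to0$. Then the following hold.
\begin{enumerate}
\item For every finite measure $\sigma$ on $\bS^1$ and every $k\in\N$ we have $\sigma\{M^\sigma_\mu\ge k>M^\sigma_{\mu_n}\}\to0$.
\item There are a subsequence $(n_j)$ and increasing factors $\cY_j$ generating $\mu$ such that $\cY_j$ is isomorphic to a factor of a countable self-joining of $\mu_{n_l}$ for every $l\ge j$.
\end{enumerate}
If the $\mu_n$ are ergodic, then so is $\mu$, and in addition:
\begin{enumerate}
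\setcounter{enumi}{2}
\item Every stable factor of $\mu$, in particular every nilsystem factor, is isomorphic to a factor of all but finitely many $\mu_n$.
\item The maximal factor of $\mu$ of height at most two satisfies $(\star)$.
\end{enumerate}
One cannot replace convergence in measure by convergence almost everywhere in \textup{(1)}, ``countable'' by ``finite'' in \textup{(2)}, or ``two'' by ``three'' in \textup{(4)}.
\end{thm}
\begin{proof}
Parts (1)--(4) follow from Theorem \ref{thm:mult} and Corollary \ref{cor:spectral}, Theorem \ref{thm:selfjoin}, Corollary \ref{cor:nil}, and Theorem \ref{thm:two}. The last sentence follows from Remark \ref{rem:gauss}, Theorem \ref{thm:infinite} and Theorem \ref{thm:three}, by Lemma \ref{lem:basic}(2).
\end{proof}

If $x_n$ is generic for $\mu_n$ and $D_B(x_n,x)\to0$, then $x$ is generic for some $\mu$ with $\bar\rho(\mu_n,\mu)\to0$, by \cite[Theorem 6.2 and Corollary 7.3]{BCKO}. This does not require ergodicity, so we obtain the following.

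\begin{cor}\label{cor:points}
Theorem \ref{thm:summary} applies whenever $x_n$ is generic for $\mu_n$, $x$ is generic for $\mu$, and $D_B(x_n,x)\to0$. The points generic for measures in a closed class form a $D_B$-closed set.
\end{cor}

\section{Applications}

\subsection{Closed classes}
By Corollary \ref{cor:spectral}, each of the following conditions defines a closed class: simple spectrum, spectral multiplicity at most $r$, singular spectrum, and absolutely continuous spectrum on the orthogonal complement of the constants. The same corollary recovers all the spectral properties in \cite[Theorem 8.6]{BCKO}, as well as mild mixing, which is treated for $\bar d$ in \cite{Weiss}. Lemma \ref{lem:basic}(3) also transfers the classical $\bar d$-theory. For instance, $\bar d$-limits, factors and inverse limits of Bernoulli systems are Bernoulli \cite{Ornstein}, so the Bernoulli systems, with infinite entropy allowed, form a closed class.

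\subsection{Higher-order spectrum}
The Host--Kra factor of order $s$ of an ergodic measure is an inverse limit of $s$-step nilsystems \cite{HK}. If $\mu$ is a $\bar\rho$-limit of ergodic measures $\mu_n$, then each of these nilsystems is a factor of all but finitely many $\mu_n$, by Theorem \ref{thm:summary}(3). The case $s=1$ is \eqref{eq:BCKO}. Equivalently, the ergodic measures having a given nilsystem as a factor form a $\bar\rho$-open subset of the ergodic measures.

\subsection{Factor processes of one system}
The factor processes of an ergodic system form a $\bar d$-separable set; such sets are studied by Austin in the appendix to \cite{ADKL}. They need not form a closed set. Indeed, in Theorem \ref{thm:three} choose $\bX_\omega$ that is not a factor of $\bX_{\omega'}$. Being distal, $\bX_\omega$ has zero entropy, and so it has a finite generator by Krieger's theorem. By Lemma \ref{lem:basic}(3), the resulting process is a $\bar d$-limit of factor processes of $\bX_{\omega'}$, although it is not one of them.

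\begin{thebibliography}{99}

\bibitem{ADKL} J. Aaronson, A. I. Danilenko, J. Ku{\l}aga-Przymus and M. Lema\'nczyk, \emph{Unveiling universality, encloseness, and orthogonality in dynamics}, with an appendix by T. Austin, arXiv:2604.21392.

\bibitem{BCKO} S. Babel, M. E. Can, D. Kwietniak and P. Oprocha, \emph{Spectrum of invariant measures via generic points}, arXiv:2510.19711.

\bibitem{BL} S. Babel and M. {\L}\k{a}cka, \emph{On the closedness of ergodic measures in a characteristic class}, arXiv:2510.26564.

\bibitem{BLM} S. Babel, M. {\L}\k{a}cka and M. Mroczek, \emph{Generic points in a characteristic class for amenable group actions are closed in the Besicovitch pseudometric}, arXiv:2510.26572.

\bibitem{BKLR} V. Bergelson, J. Ku{\l}aga-Przymus, M. Lema\'nczyk and F. K. Richter, \emph{Rationally almost periodic sequences, polynomial multiple recurrence and symbolic dynamics}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2332--2383.

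\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem{dJR} A. del Junco and D. Rudolph, \emph{On ergodic actions whose self-joinings are graphs}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 531--557.

\bibitem{Furstenberg} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{Glasner} E. Glasner, \emph{Ergodic theory via joinings}, American Mathematical Society, 2003.

\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.

\bibitem{KKLR} A. Kanigowski, J. Ku{\l}aga-Przymus, M. Lema\'nczyk and T. de la Rue, \emph{On arithmetic functions orthogonal to deterministic sequences}, Adv. Math. \textbf{428} (2023).

\bibitem{LPT} M. Lema\'nczyk, F. Parreau and J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. \textbf{164} (2000), 253--293.

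\bibitem{MZ} D. Montgomery and L. Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. \textbf{48} (1942), 448--452.

\bibitem{Ornstein} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

\bibitem{Rudolph79} D. J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. \textbf{35} (1979), 97--122.

\bibitem{Rudolph85} D. J. Rudolph, \emph{$k$-fold mixing lifts to weakly mixing isometric extensions}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 445--447.

\bibitem{Shields} P. C. Shields, \emph{The ergodic theory of discrete sample paths}, American Mathematical Society, 1996.

\bibitem{VJ} P. Van Den Eeckhaut and A. Jamneshan, \emph{Local rigidity of self-joinings and factors of pro-nilsystems}, arXiv:2604.02089.

\bibitem{Veech} W. A. Veech, \emph{A criterion for a process to be prime}, Monatsh. Math. \textbf{94} (1982), 335--341.

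\bibitem{Weiss} B. Weiss, \emph{Some generic properties of processes}, arXiv:2507.21620.

\bibitem{Zimmer76} R. J. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. \textbf{20} (1976), 373--409.

\bibitem{Zimmer77} R. J. Zimmer, \emph{Random walks on compact groups and the existence of cocycles}, Israel J. Math. \textbf{26} (1977), 84--90.

\end{thebibliography}
\end{document}
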